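# Critical Behaviour of Directed Percolation in a Synthetic Velocity Field: Four Universality Classes Induced by Sweeping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study directed percolation advected by an incompressible Gaussian velocity field with finite correlation time, using the renormalization group expansion in $\epsilon,\delta,\eta$. A two-loop graph generates a death rate proportional to the squared velocity, with a positive coefficient. To all orders, this term destabilizes every passive-scalar (mean-field) fixed point, including the one previously assigned to Kolmogorov scaling. Its fluctuations act as a long-range multiplicative noise that is absent from one-loop and rapid-change treatments. With this noise included we find four new stable fixed points, which fill a cone in the parameter space. At one of them $z=2-2\epsilon+\eta$ and $1/\nu=2-3\epsilon+\eta$ hold to all orders. For two of the new classes all exponents are obtained to second order in closed form.

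## 1. Introduction

Directed percolation (DP) is the generic universality class of continuous transitions into an absorbing state [1]. Spreading agents are often carried by a moving medium, so it is natural to ask whether the class survives stirring. For the white-in-time Kraichnan flow, Antonov, Iglovikov and Kapustin [2] found four regimes: free, pure DP, passive scalar and mixed. A two-loop calculation [3] confirmed this picture, and a functional renormalization group (RG) study [4] finds the same nontrivial regimes.

Hnatič and Lučivjanský [5] used the synthetic ensemble of [6], which has a finite correlation time. At one loop they found ten regimes, FP 1A–5B, whose labels we keep. They concluded that for Kolmogorov scaling the DP nonlinearity is irrelevant. This analysis was continued in [7], and in [8] for compressible flows.

The synthetic ensemble is not Galilean invariant, and therefore allows a vertex $\psi^\dagger\psi\,\mathbf v^2$. This vertex is not new. It is included at one loop in [8], where it is traced to earlier work on the incompressible case. The stable rapid-change points of [8] depend on the flow only through the Kraichnan exponent, here $2\epsilon-\eta$.

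We show that the classification changes for every finite correlation time, however short. The reason is a two-loop graph that grows with the ratio of the scalar and velocity time scales, and so eventually competes with the one-loop graphs. Our results are as follows.

1. The passive-scalar points 2A, 4A and 5A are unstable to all orders.
2. Four new stable points, FP 6–9, fill the cone (19). In each of them the DP nonlinearity is relevant.
3. On the Kolmogorov line $\eta=\epsilon$, for small $\epsilon>0$ and $\delta<7\epsilon/2$, one has $z=2-\epsilon$ and $1/\nu=2-2\epsilon$, instead of the mean-field value $1/\nu=2-\epsilon$.

Several ideas come from elsewhere. Long-range disorder fixes an exponent exactly in the work of Weinrib and Halperin [9]. Our stability criterion for pure DP is an instance of the generalized Harris criterion of Vojta and Dickman [10]. Generation of a random mass at two loops was shown in [11] for quenched disorder in the diffusivity. A white-in-time random mass also occurs in compressible Kraichnan flows [12], with a different origin and exponent.

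Section 2 defines the model. Section 3 contains the power counting and the all-orders instability. The RG functions are calculated in Section 4, the fixed points in Section 5 and the exponents in Section 6. Section 7 concludes. Throughout, "exact" means valid to all orders of the perturbative RG.

## 2. Field theoretic formulation

In dimension $d=4-2\delta$, with integration over $t$ and $\mathbf x$ implied, the action is

$$
S=\psi^\dagger\big[-\partial_t-b\,\mathbf v\cdot\nabla+D\nabla^2-D\tau-c\,\mathbf v^2\big]\psi+\frac{D\lambda}{2}\big[(\psi^\dagger)^2\psi-\psi^\dagger\psi^2\big].
\tag{1}
$$

The model of [5] has the bare values $b=1$ and $c=0$. We keep both parameters because they flow. The constant $\langle\mathbf v^2\rangle$ is absorbed in $\tau$, so $\mathbf v^2$ always means $\mathbf v^2-\langle\mathbf v^2\rangle$.

The velocity is Gaussian, with zero mean and

$$
\langle v_i(t,\mathbf x)v_j(0,0)\rangle=G\int_{\mathbf k}P_{ij}(\mathbf k)\,k^{2-d-2\epsilon}\exp\big(-\Gamma k^{2-\eta}|t|+i\mathbf k\cdot\mathbf x\big).
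\tag{2}
$$

Here $\int_{\mathbf k}=\int d^dk/(2\pi)^d$, $P_{ij}$ is the transverse projector, and $0<\Gamma<\infty$. The power of $k$ is that of [6,8], and it is the one that agrees with the canonical dimensions and $\beta$ functions of [5]. The parameters $\epsilon,\delta,\eta$ are small and of the same order. We abbreviate

$$
\xi=2\epsilon-\eta,\qquad \zeta=4\epsilon-\eta .
$$

The model is invariant under $\psi(t)\leftrightarrow-\psi^\dagger(-t)$, $\mathbf v(t)\to-\mathbf v(-t)$. It therefore has three independent exponents: the dynamic exponent $z$, the correlation length exponent $\nu$, and the common dimension $\Delta$ of $\psi$ and $\psi^\dagger$. The order parameter exponent is $\beta=\nu\Delta$.

Suppose that a uniform velocity $\mathbf V$ is added to $\mathbf v$. The change of frame $\mathbf x\to\mathbf x-b\int\mathbf V dt$ removes it from the advection term. For constant $\mathbf V$, this multiplies the integrand of (2) by $e^{ib\mathbf V\cdot\mathbf k t}$. This Doppler factor describes the sweeping of the agents past the eddies. It is invisible for a white-in-time velocity, but not otherwise.

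## 3. Scaling analysis and UV renormalization procedure

### 3.1 Divergences and charges

At $\epsilon=\delta=\eta=0$ the fields $\psi,\psi^\dagger,\mathbf v$ have total dimensions $2,2,1$. A one-particle irreducible (1PI) function has degree of divergence

$$
6-2N_\psi-2N_{\psi^\dagger}-N_v ,
$$

and it vanishes unless $N_\psi,N_{\psi^\dagger}\ge1$. Isotropy and incompressibility then allow exactly the counterterms present in (1). The nonlocal correlator (2) is not renormalized.

We use running parameters at the momentum scale $\Lambda=\Lambda_0e^{-l}$, with the fields normalized so that $\partial_t$ has unit coefficient. A dot denotes $d/dl$, and $\gamma_D=\dot D/D$. With $\bar S=S_d/(2\pi)^d$, where $S_d$ is the area of the unit sphere, the charges are

$$
u=\frac{\Gamma\Lambda^{-\eta}}{D},\qquad
a=\frac{3\bar SGb^2\Lambda^{-2\epsilon}}{4(1+u)D^2},\qquad
s=\frac{3\bar SGc\,\Lambda^{-2\epsilon}}{(1+u)D},\qquad
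g=\frac{\bar S\lambda^2\Lambda^{-2\delta}}{2}.
\tag{3}
$$

In the notation of [5], $a=3g_1/[4u(1+u)]$ and $g=g_2$. The charge $u$ is the ratio of the scalar relaxation time to the velocity correlation time. The relations $\dot u/u=\eta-\gamma_D$ and $z=2-\gamma_D^*$ are exact.

### 3.2 Instability of the passive-scalar points

Put $g=0$ and work to first order in $c$. A graph then has a single particle line, with at most one $\mathbf v^2$ vertex on it. If the graph is 1PI and has more than one vertex, the first and last vertices on this line both carry internal velocity lines. At least one of them is an advection vertex. By transversality, it supplies a factor of the external momentum.

The function $\langle\psi^\dagger\psi vv\rangle_{\rm 1PI}$ has degree zero, so with this factor it has no overall divergence. Thus $c$ is not renormalized at order $c$. At order $c^0$ both end vertices supply such a factor, so $b$ is not renormalized either. Hence

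$$
\frac sa=\frac{4cD}{b^2}\ \propto\ e^{(2-z)l}
\tag{4}
$$

to all orders. The exact values of $2-z$ are $\xi>0$ at FP 2A, and $\epsilon>0$ at FP 4A and 5A. All three points are therefore repulsive in the direction of $s$. Section 4.2 shows that the bare condition $c=0$ does not protect them.

### 3.3 Power counting at large $u$

Two velocity lines meet at a $\mathbf v^2$ vertex, and one line ends at an advection vertex. The internal velocity lines of a vacuum or scalar graph therefore form open chains and closed rings.

Let the momenta be of order $\Lambda$, and let $u\gg1$. Particle lines relax in a time $T=1/(D\Lambda^2)$, while velocity lines decay in a time $T/u$. Each integration over a relative time within a chain or ring gives a factor $1/u$, and each line gives a factor $G$. By (3), the charges $a$ and $s$ each contain one factor $G/u$. Consequently:

- A chain with $j$ quadratic vertices has $j+1$ lines and $j+1$ relative times. It is of order $as^j$.
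- A ring with $j$ vertices has $j$ lines but only $j-1$ relative times. It is of order $us^j$.

Rings with $j=1$ are removed by the subtraction of $\langle\mathbf v^2\rangle$. Every remaining ring is of order $hs^{j-2}$, where $h\propto s^2u$.

We must also check DP subgraphs that last less than $T/u$. These are UV subgraphs, and after the mass subtraction they multiply existing vertices by powers of $\ln u$. They could spoil the counting only by making a $\mathbf v^2$ vertex out of two advection vertices. But such a subgraph is much smaller than $1/\Lambda$ and sees a uniform velocity. The change of frame of Section 2 removes this velocity, leaving terms suppressed by $1/u$.

At large $u$ the expansion parameters are therefore $a,s,g$ and $h$, with coefficients bounded up to powers of $\ln u$. The loop expansion counts $h$ as second order, and this fails once $u\gtrsim1/s$. Graphs with one two-vertex ring must then be kept along with the one-loop graphs.

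The same counting identifies the limit $u\to\infty$ at fixed $a,g,h$, in which $s\to0$. Only single velocity lines and two-vertex rings survive. This limit is DP in a Kraichnan flow of exponent $\xi$, with an added term $m\psi^\dagger\psi$. Here $m$ is an independent Gaussian noise, white in time, whose spatial spectrum $W(k)$ is calculated below.

## 4. Calculation of the renormalization group functions

At leading order we need only the coefficient of $dl=dk/k$ in each logarithmically divergent integral. It can be evaluated at $\epsilon=\delta=\eta=0$.

### 4.1 One-loop graphs

In a uniform background $\mathbf V$, a particle of momentum $\mathbf p$ couples to a fast velocity mode through the vertex $-(ib\mathbf p+2c\mathbf V)$. The angular average of $P_{ij}$ is $\frac34\delta_{ij}$, and the time integral gives $1/[(1+u)Dk^2]$. The operator in the first bracket of (1) thus gains

$$
\frac{3\bar SG}{4(1+u)D}\,(ib\mathbf p+2c\mathbf V)^2\,dl .
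$$

Comparison with $-Dp^2-ib\mathbf V\cdot\mathbf p-cV^2$ gives the contributions $a$ to $\dot D/D$, and $-s$ to both $\dot b/b$ and $\dot c/c$. A single velocity line does not renormalize the cubic vertices, because it brings out external momenta.

The one-loop DP graphs are standard [1,5]. A uniform $\mathbf V$ enters them only through a change of frame and the shift $D\tau\to D\tau+cV^2$. They therefore leave $b$ unchanged and renormalize $c$ in the same way as $D\tau$. Altogether,

$$
\gamma_D=a+\frac g8,\qquad \frac{\dot b}{b}=-s,\qquad \frac{\dot c}{c}=-s-\frac g4,
\tag{5}
$$

$$
\frac{d\ln(D\tau)}{dl}=-\frac g4,\qquad \frac{d\ln(D\lambda)^2}{dl}=-\frac{5g}{4},\qquad \Delta=\frac d2-\frac{g^*}{8}.
\tag{6}
$$

### 4.2 Generation of the $\mathbf v^2$ vertex

Put $c=0$ and set the external momentum to zero. Graphs that begin or end with an advection vertex then vanish. At order $\lambda^2$, the operator in (1) gains $-\frac12D^2\lambda^2R$, where

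$$
R=\int_0^\infty dt\,e^{-\sigma t}\Big\langle\int d\mathbf x\,\rho(t,\mathbf x)^2\Big\rangle,\qquad \sigma=-i\omega+2D\tau .
$$

Here $\rho$ solves the advection–diffusion equation with a point source. Take $\sigma\ge0$ and define

$$
\mathbf q=\mathbf p+\mathbf k,\qquad A_p=\sigma+2Dp^2,\qquad E=\sigma+\Gamma k^{2-\eta}+D(p^2+q^2).
$$

At first order in $G$, the velocity line either joins the two particles or returns to the same one. Including the Doppler factor, these two graphs give

$$
R_1=2b^2G\int_{\mathbf k}\int_{\mathbf p}k^{2-d-2\epsilon}\,(\mathbf p\cdot P(\mathbf k)\mathbf p)\,
\frac{E}{E^2+b^2(\mathbf V\cdot\mathbf k)^2}\,\frac1{A_p}\Big(\frac1{A_q}-\frac1{A_p}\Big).
$$

The substitution $\mathbf p\to-\mathbf q$ exchanges $A_p$ and $A_q$ and leaves the other factors unchanged. Symmetrizing,

$$
R_1=-b^2G\int_{\mathbf k}\int_{\mathbf p}k^{2-d-2\epsilon}\,(\mathbf p\cdot P(\mathbf k)\mathbf p)\,
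\frac{E}{E^2+b^2(\mathbf V\cdot\mathbf k)^2}\Big(\frac1{A_p}-\frac1{A_q}\Big)^2 .
\tag{7}
$$

The integrand has a definite sign. Stirring separates a parent from its offspring and reduces their competition, and sweeping weakens this effect. The induced $c$ is therefore positive, whatever the UV cutoff on the velocity spectrum.

The $V^2$ term of (7) has an overall logarithmic divergence and no subdivergence. Using $(\mathbf V\cdot\mathbf k)^2\to V^2k^2/4$ and (3), we obtain

$$
\dot s\big|_{s=0}=\tfrac13(1+u)J(u)\,a^2g,\qquad
J(u)=\int\frac{d^4p}{2\pi^2}\,\frac{(\mathbf p\cdot P\mathbf p)\,(p^{-2}-q^{-2})^2}{(u+p^2+q^2)^3}\bigg|_{k=1}.
\tag{8}
$$

To evaluate $J$, let $r$ be the length of $\mathbf p+\mathbf k/2$ and $\varphi$ its angle with $\mathbf k$. Put $B=r^2+\frac14$. Then

$$
p^2,\,q^2=B\mp r\cos\varphi,\qquad \mathbf p\cdot P\mathbf p=r^2\sin^2\varphi,\qquad d^4p=4\pi r^3\sin^2\varphi\,dr\,d\varphi .
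$$

Let $r_<$ and $r_>$ be the smaller and larger of $r$ and $\frac12$. Expansion in Chebyshev polynomials gives

$$
\int_0^\pi\sin^4\varphi\,(p^{-2}-q^{-2})^2d\varphi=\frac{\pi r_<^2}{Br_>^4}.
$$

With $x=4r^2$,

$$
J(u)=2\int_0^\infty\frac{\min(1,x^3)\,dx}{(1+x)(1+2u+x)^3}>0,\qquad J(u)\simeq\frac{\ln u}{4u^3}\quad(u\to\infty).
\tag{9}
$$

Every trajectory of the model of [5] thus enters the region $s>0$ and stays there.

### 4.3 The ring graph

The two-vertex ring is the covariance of $m=-c\mathbf v^2$. By Wick's theorem, its time integral has the spectrum

$$
W(k)=\frac{4c^2G^2}{\Gamma}\int_{\mathbf q}\frac{(qq')^{2-d-2\epsilon}\,{\rm tr}[P(\mathbf q)P(\mathbf q')]}{q^{2-\eta}+q'^{\,2-\eta}}\ \propto\ k^{2-d-\zeta},
\qquad \mathbf q'=\mathbf k-\mathbf q .
\tag{10}
$$

The integral converges at large and small momenta. In the logarithmic theory $W=4c^2G^2\bar SI/(\Gamma k^2)$, where

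$$
I=\int\frac{d^4q}{2\pi^2}\,\frac{2+(\mathbf q\cdot\mathbf q')^2/(qq')^2}{q^2q'^2(q^2+q'^2)}\bigg|_{k=1}.
$$

Use the same coordinates, centred at $\mathbf k/2$. Then $|\mathbf q\cdot\mathbf q'|=C\equiv|r^2-\frac14|$, and

$$
\int_0^\pi\frac{\sin^2\varphi\,d\varphi}{q^2q'^2}=\frac{\pi(B-C)}{r^2B},\qquad
\int_0^\pi\frac{\sin^2\varphi\,d\varphi}{q^4q'^4}=\frac{\pi}{2B^3C}.
$$

Hence

$$
I=2\int_0^\infty\frac{\min(1,x)}{(1+x)^2}\,dx+\int_0^\infty\frac{x|x-1|}{(1+x)^4}\,dx=2\ln2+\frac14 .
$$

We define the noise charge by $h=\bar S\Lambda^{d-2}W(\Lambda)/D$. For $u\gg1$ this gives

$$
h=\kappa s^2u,\qquad \kappa=\frac{4I}{9}=\frac{1+8\ln2}{9}.
\tag{11}
$$

At leading order in $u$ the ring is instantaneous. If both of its ends lie on one particle line, it only shifts the threshold. If it joins the two simultaneous legs of a cubic vertex, it multiplies that vertex by

$$
1+\int_{\mathbf k}\frac{W(k)}{2Dk^2}=1+\tfrac12h\,dl .
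$$

Its only first-order effect is therefore to add $h$ to $\dot g/g$.

### 4.4 Flow equations

Put $f=u/(1+u)$. Combining (3), (5), (6), (8) and (11), we obtain

$$
\begin{aligned}
\dot a&=a\,[\,2\epsilon-2s-2\gamma_D-f(\eta-\gamma_D)\,],\\
\dot s&=s\,[\,2\epsilon-s-g/4-\gamma_D-f(\eta-\gamma_D)\,]+\tfrac13(1+u)J(u)\,a^2g,\\
\dot g&=g\,[\,2\delta-2a-3g/2+h\,],\\
\dot u&=u\,[\,\eta-\gamma_D\,].
\end{aligned}
\tag{12}
$$

The term $h=\kappa s^2u$ matters only for large $u$, where (11) is valid. Dropping $s$, $h$ and the source term (8) gives back the $\beta$ functions of [5].

The source term is of third order in the charges, and it is $O(u^{-2}\ln u)$ at large $u$. It fixes the sign of $s$, but it does not move the fixed points at the order considered. We omit it from now on and take all charges nonnegative.

## 5. Fixed points

### 5.1 Large $u$

For $u\gg1$ we set $f=1$ and use $h$ in place of $u$:

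$$
\begin{aligned}
\dot a&=a\,(\xi-a-2s-g/8), &\qquad \dot s&=s\,(\xi-s-g/4),\\
\dot g&=g\,(2\delta-2a-3g/2+h), &\qquad \dot h&=h\,(\zeta-a-2s-5g/8).
\end{aligned}
\tag{13}
$$

**Points with $h^*=0$.** The flow stays at large $u$ only if $\eta>\gamma_D^*$. If $s^*\ne0$, then $\dot h/h=\eta-\gamma_D^*>0$ and the point is unstable. If $s^*=0$, we recover the rapid-change points of [5], with one additional condition from the $h$ equation:

- FP 1A, $a^*=g^*=0$: stable for $\delta<0$, $\eta>\max(0,4\epsilon)$.
- FP 1B, $a^*=0$, $g^*=4\delta/3$: stable for $\delta>\max(0,\,6\xi,\,6\zeta/5)$, $\eta>\delta/6$.
- FP 2A, $a^*=\xi$, $g^*=0$: never stable.
- FP 2B, $a^*=(6\xi-\delta)/5$, $g^*=8(\delta-\xi)/5$: stable for $\eta>\epsilon$, $9\epsilon/2-\eta<\delta<6\xi$.

**Points with $h^*\neq0$.** If $g^*=0$, the equations are overdetermined for generic parameters. If $g^*\ne0$, there is one solution for each choice of which of $a^*,s^*$ vanish:

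$$
\begin{aligned}
\text{FP 6:}\quad&a^*=0,\quad s^*=0,\quad g^*=8\zeta/5,\quad h^*=12\zeta/5-2\delta,\\
&\text{stable for } 3\epsilon/2<\eta<4\epsilon,\quad \delta<6\zeta/5;
\end{aligned}
\tag{14}
$$

$$
\begin{aligned}
\text{FP 7:}\quad&a^*=3\epsilon/2-\eta,\quad s^*=0,\quad g^*=4\epsilon,\quad h^*=9\epsilon-2\eta-2\delta,\\
&\text{stable for } \epsilon\le\eta<3\epsilon/2,\quad \delta<9\epsilon/2-\eta;
\end{aligned}
\tag{15}
$$

$$
\begin{aligned}
\text{FP 8:}\quad&a^*=\eta-\epsilon/2,\quad s^*=\epsilon-\eta,\quad g^*=4\epsilon,\quad h^*=5\epsilon+2\eta-2\delta,\\
&\text{stable for } \epsilon/2<\eta<\epsilon,\quad \delta<5\epsilon/2+\eta;
\end{aligned}
\tag{16}
$$

$$
\begin{aligned}
\text{FP 9:}\quad&a^*=0,\quad s^*=2\epsilon-3\eta,\quad g^*=8\eta,\quad h^*=12\eta-2\delta,\\
&\text{stable for } 0<\eta<\epsilon/2,\quad \delta<6\eta .
\end{aligned}
\tag{17}
$$

FP 6 and 7 have $u^*=\infty$. FP 8 and 9 have the finite value $u^*=h^*/(\kappa s^{*2})$, which is of order $1/\epsilon$. The large-$u$ approximation is therefore self-consistent at all four points.

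**Stability.** The directions of the vanishing charges decouple, and their growth rates are read off from (13):

| Point | $\dot a/a$ | $\dot s/s$ |
|---|---|---|
| FP 6 | $(6\epsilon-4\eta)/5$ | $(2\epsilon-3\eta)/5$ |
| FP 7 | – | $\epsilon-\eta$ |
| FP 9 | $4\eta-2\epsilon$ | – |

Requiring these rates to be negative, and the nonzero coordinates to be positive, gives the inequalities in (14)–(17). The marginal case $\eta=\epsilon$ is treated in Section 5.3.

It remains to check the other directions. In logarithmic variables, the stability matrix is the appropriate principal submatrix of

$$
\Omega=\begin{pmatrix}a&2s&g/8&0\\0&s&g/4&0\\2a&0&3g/2&-h\\a&2s&5g/8&0\end{pmatrix},
$$

where asterisks are omitted. Its characteristic polynomial is $w^4-e_1w^3+e_2w^2-e_3w+e_4$, with

$$
\begin{aligned}
e_1&=a+s+\tfrac32g, &\quad e_2&=as+\tfrac54ag+\tfrac32sg+\tfrac58gh,\\
e_3&=\tfrac94asg+\tfrac12agh+\tfrac18sgh, &\quad e_4&=\tfrac12asgh .
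\end{aligned}
\tag{18}
$$

Each vanishing charge removes one factor $w$. We apply the Routh–Hurwitz criterion.

- At FP 6 the polynomial is quadratic, and $e_1,e_2>0$ suffices.
- At FP 7 and 9 it is cubic, and $e_1e_2>\frac58(a+s)gh>e_3>0$.
- At FP 8 we have $a+s=g/8$. Then $e_1=\frac{13}8g$, $e_2\ge\frac5{32}g^2+\frac58gh$ and $e_3\le\frac9{1024}g^3+\frac1{16}g^2h$. Hence $e_1e_2-e_3>\frac{61}{64}g^2h$. Since $e_3>\frac94asg$,

$$
e_3(e_1e_2-e_3)>\tfrac{549}{256}\,asg^3h>\tfrac{338}{256}\,asg^3h=e_1^2e_4 .
$$

All these eigenvalues therefore have positive real parts. The four domains fit together into the cone

$$
0<\eta<4\epsilon,\qquad
\delta<\min\Big\{6\eta,\ \tfrac52\epsilon+\eta,\ \tfrac92\epsilon-\eta,\ \tfrac65(4\epsilon-\eta)\Big\}.
\tag{19}
$$

This cone contains the entire domains assigned in [5] to FP 2A and 5A.

### 5.2 Small and intermediate $u$

For $u\to0$ we put $f=h=0$ in (12). The points 3A and 3B, which have $a^*=s^*=0$, keep their first-order domains

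$$
\epsilon,\delta,\eta<0\qquad\text{and}\qquad\delta>\max(0,6\epsilon,6\eta),
$$

respectively. The only other points that are not repulsive along a vanishing charge have $\epsilon>0$. They are:

| $(a^*,s^*,g^*)$ | Range | $\gamma_D^*$ |
|---|---|---|
| $(0,\ 2\epsilon,\ 0)$ | $\delta<0$ | $0$ |
| $(0,\ 2\epsilon-\delta/2,\ 4\delta/3)$ | $0<\delta<3\epsilon$ | $\delta/6$ |
| $(\delta-3\epsilon,\ 7\epsilon/2-\delta,\ 4\epsilon)$ | $3\epsilon<\delta<7\epsilon/2$ | $\delta-5\epsilon/2$ |
| FP 4B | $7\epsilon/2<\delta<6\epsilon$ | $\epsilon$ |

Each of them attracts $u$ to zero only if $\eta<\gamma_D^*$. These conditions define a wedge disjoint from (19).

A fixed point with $u=O(1)$ satisfies the same three equations together with $\gamma_D^*=\eta$. Unless it is repulsive, it also lies outside (19). Thus FP 6–9 are the only stable points in the cone.

We make no claim about the ultimate behaviour inside the wedge. There $c\mathbf v^2$ becomes a quenched random mass as $u\to0$. The points with $g^*\neq0$ have $2/\nu-d=3g^*/4>0$ and so violate the Harris criterion. For strictly quenched disorder, the DP flow is known to run away [14].

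### 5.3 The Kolmogorov line

Let $\eta=\epsilon>0$ and $\delta<7\epsilon/2$. The growth rate of $s$ is $\epsilon$ on the fixed line 5A, and $(7\epsilon-2\delta)/5$ on the fixed line 5B. Both lines are unstable. Moreover, (12) gives

$$
\frac{d}{dl}\ln\frac{a(1+u)}{u^2}=-2s<0 ,
$$

so trajectories drift steadily towards large $u$ or small $a$.

At FP 7 the direction $s$ is marginal, and the other three directions are attractive. On the centre manifold $\dot s=O(s^2)$, and hence $\dot a/a$ and $\dot h/h$ are also $O(s^2)$. By (13), the difference $\dot h/h-\dot a/a$ equals $2\epsilon-g/2$. Therefore

$$
g=4\epsilon+O(s^2),\qquad \dot s=-s^2+O(s^3),\qquad \gamma_D=\epsilon-2s+O(s^2).
$$

Higher-order violations of Galilean invariance that contain no factor $s$ arise from the Doppler factor. They are suppressed by $1/u\propto s^2$, up to logarithms, and cannot compete with the terms linear in $s$.

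FP 7 is thus attractive from the physical side $s>0$, with $s\simeq1/l$. Integrating $\gamma_D$, the relaxation time at a length scale $\ell$ is

$$
t(\ell)\propto \ell^{\,2-\epsilon}(\ln\ell)^2 ,
\tag{20}
$$

where the power of the logarithm is given to leading order.

## 6. Critical exponents

Write $\theta=z-1/\nu$, which is the fixed-point value of $-d\ln(D\tau)/dl$. Write also $\chi=d-2\Delta$. At first order $\theta=\chi=g^*/4$.

### 6.1 FP 8 and FP 9

Since $u^*$ is finite, $z=2-\eta$ is exact at both points. To first order,

$$
\text{FP 8:}\quad \frac1\nu=2-\epsilon-\eta,\quad \Delta=\frac{d-\epsilon}2;\qquad\qquad
\text{FP 9:}\quad \frac1\nu=2-3\eta,\quad \Delta=\frac d2-\eta .
\tag{21}
$$

The corrections are of second order, up to powers of $\ln\epsilon$.

### 6.2 Exact relations at FP 6 and FP 7

These points belong to the limiting model of Section 3.3, which has two Ward identities. First, both of its random fields are white in time, so Galilean invariance holds and $b$ is not renormalized. Second, a constant $m$ is equivalent to a shift of $D\tau$, so the noise vertex is renormalized like $D\tau$. The nonlocal correlators are not renormalized. To all orders, therefore,

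$$
\dot a/a=\xi-\gamma_D,\qquad \dot h/h=\zeta-\gamma_D-2\theta .
\tag{22}
$$

At both points $h^*\neq0$, which gives

$$
\frac2\nu-z=2-4\epsilon+\eta .
\tag{23}
$$

At FP 7 we also have $a^*\ne0$. Then $\gamma_D^*=\xi$ and $\theta=\epsilon$, so that

$$
z=2-2\epsilon+\eta,\qquad \frac1\nu=2-3\epsilon+\eta\qquad\text{(FP 7, exact).}
\tag{24}
$$

Equation (22) also shows that the pure DP point 1B is stable against the noise precisely when $2/\nu_{\rm DP}-z_{\rm DP}<2-\zeta$.

### 6.3 Second order

Let $Z_1,Z_2,Z_3$ be the minimal-subtraction constants of the terms $\partial_t$, $\nabla^2$ and $\tau$ in the limiting model. Let $\gamma_i$ be the corresponding anomalous dimensions. Then

$$
\chi=-\gamma_1,\qquad \theta=\gamma_1-\gamma_3,\qquad \gamma_D=\gamma_2-\gamma_1 .
$$

Self-energy graphs without cubic vertices do not contribute to $Z_1$ or $Z_3$. Consider a graph with exactly two cubic vertices, at zero external momentum. Its two particle lines span the same time interval. It therefore depends on $\omega$ and $\tau$ only through $-i\omega+2D\tau$, whatever velocity and noise lines it contains.

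It follows that $\ln Z_3-2\ln Z_1$ has no terms of order $g$, $ga$ or $gh$. Through two loops,

$$
\chi-\theta=\gamma_3-2\gamma_1=K_1g^2 ,
$$

with the same constant $K_1$ as in pure DP.

If $a=0$, more is true. The noise acts on the pair as an instantaneous potential depending only on the separation, so the centre of mass diffuses freely. At external momentum $\mathbf p$, the graph then depends only on $-i\omega+2D\tau+Dp^2/2$. By the same argument,

$$
\gamma_D-\chi/2=\gamma_2-\gamma_1/2=K_2g^2 ,
$$

again with the pure DP constant.

Since $g=4\theta+\dots$, these two relations among the exponents can be read off from the known two-loop DP results [13,1]. With $L=\ln(4/3)$, those results are

$$
\begin{aligned}
2-z_{\rm DP}&=\frac\delta6+\frac{67+118L}{864}\,\delta^2,\\
\frac1{\nu_{\rm DP}}&=2-\frac\delta2-\frac{71-34L}{288}\,\delta^2,\\
\chi_{\rm DP}&=\frac\delta3+\frac{25+322L}{432}\,\delta^2 .
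\end{aligned}
$$

They give $\theta_{\rm DP}=\delta/3+(73-110L)\delta^2/432$. Eliminating $\delta$, we obtain to second order

$$
\chi=\theta+(9L-1)\,\theta^2,
\tag{25}
$$

$$
2-z=\frac\theta2+\frac{38L-1}{16}\,\theta^2\qquad(a^*=0).
\tag{26}
$$

As a check, (25) and (26) imply $\gamma_D-\chi/2=(7-34L)g^2/256$. This agrees with the pure DP parts of Eqs. (36) and (38) of [3].

At FP 7 we insert $\theta=\epsilon$ in (25). This completes (24) with

$$
\Delta=\frac d2-\frac\epsilon2-\frac{9L-1}{2}\,\epsilon^2+\dots
\tag{27}
$$

At FP 6, Eq. (23) reads $(2-z)+2\theta=\zeta$. Together with (26), it gives $\theta=2\zeta/5-(38L-1)\zeta^2/250$. Hence, to second order,

$$
\begin{aligned}
z&=2-\frac\zeta5-\frac{38L-1}{125}\,\zeta^2,\\
\frac1\nu&=2-\frac{3\zeta}5-\frac{38L-1}{250}\,\zeta^2,\\
\Delta&=\frac d2-\frac\zeta5-\frac{322L-39}{500}\,\zeta^2 .
\end{aligned}
\tag{28}
$$

By (22), the boundaries of the domain of FP 6 with those of FP 1B and FP 7 are, to the same order,

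$$
\zeta=\frac{5\delta}6+\frac{359-322L}{864}\,\delta^2
\qquad\text{and}\qquad
\eta=\frac{3\epsilon}2-\frac{38L-1}{16}\,\epsilon^2 .
\tag{29}
$$

On the first of these boundaries, (28) reduces to the DP exponents, as it should.

## 7. Conclusions

For DP in a synthetic flow, the long-distance limit does not commute with the limit of vanishing correlation time. Any finite correlation time produces a death rate proportional to $\mathbf v^2$. This term makes the mean-field regimes 2A, 4A and 5A unstable, and it shrinks the domains of 1A, 1B and 2B. Four new universality classes fill the cone (19), with exponents (21), (24), (27) and (28). The mechanism requires a preferred frame, so it does not apply to Galilean invariant flows, such as those governed by the Navier–Stokes equation.

The analysis is perturbative, and stability has been established locally. The nearly frozen wedge of Section 5.2 remains open.

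The value $\epsilon=\eta=4/3$ needs a separate comment. Under the same continuation as in [5], FP 5A is repulsive there, with the exact exponent $4/3$. FP 7 cannot be continued that far, because its exact exponent $1/\nu=2-2\epsilon$ vanishes at $\epsilon=1$, where $\langle\mathbf v^2\rangle$ becomes dominated by the largest eddies. Our results therefore exclude the previously proposed regime at this point, but do not determine what replaces it.
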